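# Coarse kernels of stable mixed commutator length for virtually solvable quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawasaki, Kimura, Maruyama, Matsushita and Mimura proved that $[G,N]\cong\mathbb Z^n\times[G,G]$ as coarse groups for the scl metrics, when $G$ is finitely generated and $G/N$ is nilpotent. Here $n=\dim \mathrm W(G,N)$. We prove this for every group $G$ and every finitely generated virtually solvable quotient $G/N$, under the necessary condition $n<\infty$. We also prove a relative version, and we identify the metric on the coarse kernel with a Gromov norm up to an additive constant. The main tool is a commutator estimate. It implies that in a $d$-generated solvable group of derived length $k$, the square of every element of the derived subgroup is a product of $k(7d+3)$ commutators.

## 1. Introduction

### 1.1 Setting

Write ${}^gx=gxg^{-1}$ and $[g,x]={}^gx\,x^{-1}$. For a normal subgroup $N$ of $G$, let $\mathrm{cl}_{G,N}$ be the word length on $[G,N]$ with respect to the *$(G,N)$-commutators* $[g,x]$, where $g\in G$ and $x\in N$. The set of these commutators is closed under conjugation and inversion. Put
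$$\mathrm{scl}_{G,N}(x)=\lim_{m\to\infty}\frac{\mathrm{cl}_{G,N}(x^m)}m,\qquad d_{G,N}(x,y)=\mathrm{scl}_{G,N}(x^{-1}y).$$
Up to a bounded error, $d_{G,N}$ is a bi-invariant metric. So $[G,N]$ is a coarse group in the sense of [LV]. We write $\mathrm{scl}_G=\mathrm{scl}_{G,G}$.

Let $Q(N)^G$ be the space of $G$-invariant homogeneous quasimorphisms on $N$, and let $H^1(N)^G$ be its subspace of homomorphisms. The defect of $\nu$ is $D(\nu)=\|\delta\nu\|_\infty$, where $\delta\nu(x,y)=\nu(x)+\nu(y)-\nu(xy)$.

Throughout, $N\le L$ are normal subgroups of $G$. We study the inclusion
$$\iota\colon([G,N],d_{G,N})\to([G,L],d_{G,L})$$
in terms of the space
$$\mathrm W(G,L,N)=Q(N)^G\big/\big(H^1(N)^G+Q(L)^G|_N\big).$$
The main case is $L=G$, and then this space is written $\mathrm W(G,N)$.

A *coarse kernel* of $\iota$ is a subset $X\subset[G,N]$ such that $\mathrm{scl}_{G,L}$ is bounded on $X$, and every subset of $[G,N]$ on which $\mathrm{scl}_{G,L}$ is bounded lies in a bounded $d_{G,N}$-neighbourhood of $X$. It is *splitting* if some coarse homomorphism $[G,N]\to X$ is close to the identity on $X$.

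### 1.2 Previous results

The best previous result is due to Kawasaki, Kimura, Maruyama, Matsushita and Mimura.

**Theorem** ([II, Theorem A]). *Let $G$ be finitely generated, $G/N$ nilpotent, $L=G$, and $n=\dim\mathrm W(G,N)$. Then $\iota$ is coarsely surjective and has a splitting coarse kernel isomorphic to $(\mathbb Z^n,\|\cdot\|_1)$. Hence $[G,N]\cong\mathbb Z^n\times[G,G]$ as coarse groups.*

The same paper treats pairs $N\le L$ of terms of the lower central series. The earlier paper [CG] determines the coarse kernel for arbitrary $G$ when $N=[G,G]$ and $n<\infty$, and in some related cases. For general pairs $(G,N)$, coarse kernels were known for rational chains [I, Theorem B], but not for group elements.

The construction in [II] uses the congruence $[g,x^m]\equiv[g,x]^m$, which requires a central series. Our construction works along the derived series.

### 1.3 New results

**Theorem A.** *Let $G$ be any group. Suppose that $G/N$ is finitely generated and $L/N$ is virtually solvable. Let $n=\dim\mathrm W(G,L,N)$, possibly infinite.*

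1. *The map $\iota$ is coarsely surjective.*
2. *The map $\iota$ has a coarse kernel of finite asymptotic dimension if and only if $n<\infty$. In that case the coarse kernel is splitting and is isomorphic to $(\mathbb Z^n,\|\cdot\|_1)$.*
3. *If $n<\infty$, there is a coarse retraction $r$ onto this kernel such that $(r,\iota)\colon[G,N]\to\mathbb Z^n\times[G,L]$ is an isomorphism of coarse groups and a quasi-isometry.*

*Assertion 2 needs no finite generation. It holds under the single hypothesis*

$(*)$ *every finitely generated subgroup of $G/N$ meets $L/N$ in a virtually solvable group.*

For $L=G$ and amenable $\Gamma=G/N$, the space $\mathrm W(G,N)$ embeds in the image of $H^2(\Gamma;\mathbb R)\to H^2(G;\mathbb R)$ [Sp, Theorem 1.10]. So the full conclusion of [II, Theorem A] holds, in particular:

- for every finitely presented $G$ and every virtually solvable quotient;
- for every $G$ and every virtually polycyclic quotient.

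The algebraic input is the following estimate.

**Theorem B.** *Suppose that $G/N$ is generated by $d$ elements and $L/N$ is virtually solvable. There is a constant $C$, depending only on $d$ and $L/N$, such that every coset of $[G,N]$ in $[G,L]$ contains an element $w$ with*
$$\mathrm{cl}_{G,L}(w^2)\le C.$$
*If $L/N$ is solvable of derived length $k$, one can take $C=k(7d+3)$.*

Taking $L=G$ and $N=1$ gives the last statement of the abstract. Without the square, this would say that finitely generated solvable groups have finite commutator width. Rhemtulla [Rh] proved that for derived length at most $3$. To my knowledge the general case is open; see the introduction of [BaGo]. For our purposes the square is harmless, since $\mathrm{scl}_{G,L}(w)\le\frac12\mathrm{cl}_{G,L}(w^2)$.

Finally we compute the metric on the coarse kernel. Let $p\colon G\to\Gamma=G/N$ be the projection, and let $\|\cdot\|_1$ also denote the Gromov seminorm on $H_2(G;\mathbb R)$. Put
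$$|\sigma|_\Gamma=\inf\{\|\sigma+\eta\|_1:\eta\in H_2(G;\mathbb R),\ p_*\eta=0\}.$$

**Theorem C.** *Let $L=G$, let $\Gamma$ be finitely generated and virtually solvable, and let $C=C(\Gamma)$ be as in Theorem B. There is a map $\kappa\colon H_2(G;\mathbb Z)\to[G,N]$ such that, for all $\sigma,\sigma'$,*
$$\mathrm{scl}_G(\kappa(\sigma))\le \frac C2,\qquad \Big|\,d_{G,N}(\kappa(\sigma),\kappa(\sigma'))-\tfrac14|\sigma-\sigma'|_\Gamma\Big|\le C+\frac32 .$$
*If $\dim\mathrm W(G,N)<\infty$, the image of $\kappa$ is the coarse kernel of $\iota$.*

### 1.4 Results used

We use the following known facts, in addition to textbook results.

**(F1)** Mixed Bavard duality [KKMM]: for $x\in[G,N]$,
$$\mathrm{scl}_{G,N}(x)=\sup_\nu\frac{|\nu(x)|}{2D(\nu)}.$$
Such suprema are over $\nu\in Q(N)^G$ with $D(\nu)>0$, and an empty supremum is $0$. In particular $|\nu(x)|\le2D(\nu)\,\mathrm{scl}_{G,N}(x)$ for all $\nu\in Q(N)^G$, and $\mathrm{scl}_{G,N}$ is subadditive up to an error $\frac12$.

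**(F2)** A homogeneous quasimorphism $\phi$ is conjugation invariant, and $D(\phi)=\sup_{a,b}|\phi([a,b])|$ [Ca, Lemma 2.24].

**(F3)** Call a real $2$-cocycle $c$ *homogeneous* if $c(x^i,x^j)=0$ for all $x$ and all $i,j\in\mathbb Z$. Every bounded cocycle $c'$ is boundedly cohomologous to a unique homogeneous bounded cocycle $c$, and $\|c\|_\infty\le2\|c'\|_\infty$. See [Bo] and [Fr, Chapter 2]. The inequality is [Ca, Lemma 2.58], applied in the central extension defined by $c'$.

**(F4)** If $L/N$ is amenable, the restriction $H^2_b(L;\mathbb R)\to H^2_b(N;\mathbb R)^L$ is an isomorphism [Mo, §8.6].

**(F5)** For $\sigma\in H_2(G;\mathbb Z)$, let $g(\sigma)$ be the least genus of a closed connected oriented surface representing $\sigma$. Then $\|\sigma\|_1=\lim_m4g(m\sigma)/m$ [BG].

## 2. Proof of Theorem B

Until §2.3, let $G=\langle x_1,\dots,x_d\rangle$ and let $R$ be any normal subgroup of $G$. We write $R'$ for its derived subgroup and $R^2$ for the subgroup generated by its squares. The difficulty is that $R$ need not be finitely generated, even as a normal subgroup.

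For $a=(a_1,\dots,a_d)$ with $a_i\in R$, put
$$\Phi(a)=[x_1,a_1]\cdots[x_d,a_d].$$
The first lemma is classical; see [Rh, Lemma 2].

**Lemma 1.** *Every element of $[G,R]$ is congruent modulo $R'$ to some $\Phi(a)$.*

*Proof.* The image of $[G,R]$ in the $\mathbb ZG$-module $A=R/R'$ is $IA$, where $I$ is the augmentation ideal. Since $I=\sum_i(x_i-1)\mathbb ZG$, we have $IA=\sum_i(x_i-1)A$. ∎

It remains to deal with $R'$ modulo $[G,R']$. We first treat squares, and then elements modulo squares.

### 2.1 Squares

**Lemma 2.** *For every $z\in R'$, the element $z^2$ is congruent modulo $[G,R']$ to a product of $2d$ $(G,R)$-commutators.*

*Proof.* Passing to $G/[G,R']$, we may assume that $R'$ is central in $G$. Write $A=R/R'$ additively. The commutator induces a biadditive map $A\times A\to R'$, and $\Phi$ descends to a map $A^d\to R$. The set
$$T=\{a\in A^d:\Phi(a)\in R'\}=\Big\{a\in A^d:\sum_i(x_i-1)a_i=0\Big\}$$
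is a subgroup of $A^d$.

Using $[x,ab]=[x,a]\cdot{}^a[x,b]$ and reordering the factors, we get
$$\Phi(a+b)=\Phi(a)\Phi(b)B(a,b),\qquad B(a,b)=\prod_i\big[a_i,[x_i,b_i]\big]\prod_{i<l}\big[[x_i,b_i],[x_l,a_l]\big].$$
The map $B$ is biadditive, so $B(-a,-b)=B(a,b)$. Hence
$$\Psi\colon T\to R',\qquad\Psi(a)=\Phi(a)\Phi(-a)^{-1},$$
is a homomorphism. Each of its values is a product of $2d$ $(G,R)$-commutators. Since $R'$ is abelian, it suffices to show that $[s,t]^2\in\Psi(T)$ for all $s,t\in R$.

Write $s-1=\sum_i(x_i-1)\theta_i$ with $\theta_i\in\mathbb ZG$. Let $U$ be the normal closure of $u$ in the free product $G*\langle u\rangle$, where $\langle u\rangle$ is infinite cyclic. Choose $u_i\in U$ with image $\theta_i\bar u$ in the $\mathbb ZG$-module $U/U'$. Then
$$[s,u]=[x_1,u_1]\cdots[x_d,u_d]\,e\qquad\text{for some }e\in U'.$$

Let $\varepsilon_\pm\colon G*\langle u\rangle\to G$ be the identity on $G$ and send $u$ to $t^{\pm1}$. Both maps send $U$ into $R$, and the induced homomorphisms $U\to A$ are negatives of each other. By biadditivity of the commutator, $\varepsilon_+$ and $\varepsilon_-$ agree on $U'$. With $a=(\theta_i\bar t)_i\in A^d$ we obtain
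$$[s,t]=\Phi(a)\,\varepsilon_+(e),\qquad[s,t]^{-1}=[s,t^{-1}]=\Phi(-a)\,\varepsilon_+(e).$$
Thus $a\in T$ and $\Psi(a)=[s,t]^2$. ∎

### 2.2 Elements modulo squares

Kharlampovich and Myasnikov [KM] showed that in a free group $\mathrm{cl}(w^2)$ can stay bounded while $\mathrm{cl}(w)$ is unbounded. The next lemma was suggested by that phenomenon.

An equation $w^2=\prod[a_i,b_i]$ describes a map from a non-orientable surface. Sliding a handle through the crosscap multiplies $w$ by a commutator and leaves the genus unchanged. We show that two spare handles can be reused for this purpose arbitrarily often. The proof itself is purely algebraic.

**Lemma 3.** *Every coset of $(R')^2[R,R']$ in $R'$ contains an element $w$ with $\mathrm{cl}_{G,R}(w^2)\le d+2$.*

*Proof.* The following identities hold in every group, as one checks by expanding both sides:
$$[g,a]={}^a[g^{-1},{}^ga^{-1}],\tag{1}$$
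$$[g,a]={}^g[a,g^{-1}],\tag{2}$$
$$[g,a][h,b]=[gh,c]\cdot{}^c[h,c^{-1}b],\qquad\text{where }c=h^{-1}ah.\tag{3}$$

Put $K=R^2$. Then $K$ is normal in $G$, it contains $R'$, and $R/K$ is an elementary abelian $2$-group. For cosets $\alpha,\beta\in G/K$ put
$$E(\alpha,\beta)=\{[g,h]:g\in\alpha,\ h\in\beta\}.$$
This set is invariant under conjugation by $K$. Writing $1$ for the trivial coset, define the product set
$$P(\alpha_1,\dots,\alpha_m)=E(\alpha_1,1)\cdots E(\alpha_m,1).$$

*Step 1: $P$ is invariant under Nielsen moves.* The sets $E(\alpha,1)$ lie in $K$ and are invariant under conjugation by $K$. So they commute with each other as sets, and the entries of $P$ may be permuted.

By (1), $E(\alpha,1)=E(\alpha^{-1},1)$, so an entry may be inverted. By (3) with $a,b\in K$, we have $P(\alpha,\beta)\subset P(\alpha\beta,\beta)$. The reverse inclusion follows from
$$P(\alpha\beta,\beta)=P(\alpha\beta,\beta^{-1})\subset P(\alpha,\beta^{-1})=P(\alpha,\beta).$$

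Let $P_0=P(x_1K,\dots,x_dK)$. Since the $x_iK$ generate $G/K$, the set
$$S=P(\alpha,\beta)\,P_0$$
is independent of $\alpha,\beta\in G/K$. It contains the identity, and each of its elements is a product of $d+2$ $(G,R)$-commutators.

*Step 2: another description of $S$.* Let $\alpha,\beta,\alpha',\beta'\in R/K$. Since $R/K$ is abelian, $E(\alpha,\beta)$ is invariant under conjugation by $R$. Since $\alpha^{-1}=\alpha$, identity (2) gives
$$E(\alpha,\beta)=E(\beta,\alpha)=E(\alpha,\beta)^{-1}.$$
Identity (3) gives
$$E(\alpha,\beta)E(\alpha',\beta')\subset E(\alpha\alpha',\beta)\,E(\alpha',\beta\beta').$$
This substitution of the four cosets is an involution, so the inclusion is an equality. Taking $\alpha'=\alpha$ and $\beta'=\beta$, we get
$$E(\alpha,\beta)E(\alpha,\beta)=E(1,\beta)E(\alpha,1)=P(\beta,\alpha).$$
Therefore
$$S=E(\alpha,\beta)\,E(\alpha,\beta)\,P_0\qquad\text{for all }\alpha,\beta\in R/K.\tag{4}$$

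*Step 3: the slide.* Let $\Omega=\{w\in R':w^2\in S\}$. It contains the identity. Let $w\in\Omega$ and $s,t\in R$, and put $E=E(sK,tK)$. By (4) we can write $w^2=ev$ with $e\in E$ and $v\in EP_0$. Then
$$(e^{-1}w)^2=e^{-1}\cdot w\,(e^{-1}w^2)\,w^{-1}=e^{-1}\cdot{}^wv .$$
Here $e^{-1}\in E$. Also ${}^wv\in EP_0$, because $w\in K$. By (4) again, $e^{-1}w\in\Omega$.

Let $V=R'/(R')^2[R,R']$. The commutator map $R\times R\to V$ is biadditive, and $V$ is an elementary abelian $2$-group. So this map factors through $R/K\times R/K$, and $e^{-1}$ has the same image in $V$ as $[s,t]$.

The image of $\Omega$ in $V$ is therefore nonempty and stable under multiplication by the image of every $[s,t]$. These images generate $V$, so $\Omega$ maps onto $V$. ∎

### 2.3 Completion of the proof

Put $\ell(w)=\mathrm{cl}_{G,L}(w^2)$. For $u,v,w\in[G,L]$ we have
$$\ell(vw)\le\ell(v)+\ell(w)+1,\qquad\ell(uwv)\le\ell(w)+2\,\mathrm{cl}_{G,L}(u)+2\,\mathrm{cl}_{G,L}(v).\tag{5}$$
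The first inequality follows from $(vw)^2=v^2[v^{-1},w]w^2$. For the second, $uwv$ is conjugate to $wt$ with $t=vu$, and $(wt)^2=w^2(w^{-1}tw)t$.

*Reduction to $d$-generated $G$.* Let $H$ be generated by lifts of $d$ generators of $G/N$. Then $G=HN$ and $L=(H\cap L)N$, so $(H\cap L)/(H\cap N)\cong L/N$. Since $N$ is central modulo $[G,N]$,
$$[G,L]=[H,H\cap L]\,[G,N].$$
It therefore suffices to treat the triple $(H,H\cap L,H\cap N)$. So assume $G=\langle x_1,\dots,x_d\rangle$.

*One derived step.* Let $R\le L$ be normal in $G$, and let $y\in[G,R]$. By Lemma 1, $y=uz$ with $\mathrm{cl}_{G,L}(u)\le d$ and $z\in R'$.

Now work modulo $[G,R']$, where $R'$ is abelian. By Lemma 3, $z\equiv wz_1^2$ with $w,z_1\in R'$ and $\ell(w)\le d+2$. By Lemma 2, $z_1^2\equiv v$ with $\mathrm{cl}_{G,L}(v)\le2d$. Thus $y\equiv uwv$, and (5) gives $\ell(uwv)\le7d+2$.

*Iteration.* Apply this step successively to the derived subgroups $R,R',\dots,R^{(k-1)}$. By (5), every element of $[G,R]$ is congruent modulo $[G,R^{(k)}]$ to an element with $\ell\le k(7d+3)$. Taking $R=L$ proves the solvable case.

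*The virtually solvable case.* Let $R/N$ be the largest solvable normal subgroup of $L/N$, and let $k$ be its derived length. It is characteristic of finite index, so $R$ is normal in $G$.

In $G/[G,R]$ the image of $R$ is central. By Schur's theorem, the image of $L'$ is finite, of order at most a number $f$ depending only on $[L:R]$. Each element of this image is a product of at most $f$ commutators of elements of $L$. By Lemma 1 applied to $L$, every element of $[G,L]$ is thus congruent modulo $[G,R]$ to a product of $d+f$ $(G,L)$-commutators.

Combining this with the iteration and (5), we may take $C=2(d+f)+k(7d+3)$. ∎

## 3. From quasimorphisms to group elements

### 3.1 Periods

Let $c$ be a homogeneous bounded cocycle on $L$. Let $\hat L=\mathbb R\times L$ be the central extension with product
$$(s,x)(t,y)=(s+t-c(x,y),\,xy).$$
The function $\tau(t,x)=t$ is a homogeneous quasimorphism on $\hat L$, and $\delta\tau$ is the pullback of $c$. So $D(\tau)=\|c\|_\infty$.

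Since $\tau$ is conjugation invariant, conjugation by $(s,x)$ sends $(t,y)$ to $(t,{}^xy)$. In particular $c$ is $L$-invariant. If $c$ is $G$-invariant, then $G$ acts on $\hat L$ by the automorphisms $g\cdot(t,y)=(t,{}^gy)$.

A *free model* for $(G,L)$ is a homomorphism $\pi\colon F\to G$, where $F=F(Y)*F(Z)$ is free on finite sets $Y$ and $Z$, and $\pi(Z)\subset L$. Let $\tilde L$ be the normal closure of $Z$ in $F$. It is freely generated by the elements ${}^fz$ with $f\in F(Y)$ and $z\in Z$. A *relation* of the model is an element $\rho\in[F,\tilde L]\cap\ker\pi$.

For $G$-invariant $c$, define a homomorphism $\hat\pi\colon\tilde L\to\hat L$ by $\hat\pi({}^fz)=(0,\pi({}^fz))$. It is $F(Y)$-equivariant by definition, and $\tilde L$-equivariant by the description of conjugation above. So it is $F$-equivariant. Hence
$$\phi_c:=\tau\circ\hat\pi\in Q(\tilde L)^F,\qquad\delta\phi_c=\pi^*c.$$

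The *periods* of $c$ are the numbers $\phi_c(\rho)$, over all free models and all relations. For fixed $\rho$, the period is a finite linear combination of values of $c$, with coefficients and arguments independent of $c$.

The next lemma is a cocycle form of the core criterion in [II].

**Lemma 4.** *A $G$-invariant homogeneous bounded cocycle $c$ on $L$ equals $\delta\psi$ for some $\psi\in Q(L)^G$ if and only if all its periods vanish.*

*Proof.* If $c=\delta\psi$, then $\phi_c-\psi\circ\pi$ is an $F$-invariant homomorphism on $\tilde L$. It vanishes on $[F,\tilde L]$, so $\phi_c(\rho)=\psi(1)=0$.

Conversely, suppose that all periods vanish. Let $J\le\hat L$ be generated by the elements $(g\cdot u)u^{-1}$ with $g\in G$ and $u\in\hat L$. Such an element depends only on $g$ and on the image $a$ of $u$ in $L$. It equals $\hat\pi([y,z])$ in any free model with letters $y\mapsto g$ and $z\mapsto a$.

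So every element of $J\cap\mathbb R$ is $\hat\pi(\rho)$ for a relation $\rho$ of some free model. Hence $J\cap\mathbb R=0$. As $J\supset[\hat L,\hat L]$, the group $\mathbb R$ embeds in the abelian group $\hat L/J$. Since $\mathbb R$ is divisible, there is a homomorphism $h\colon\hat L\to\mathbb R$ that kills $J$ and is the identity on $\mathbb R$.

This $h$ is $G$-invariant, and $\tau-h$ descends to $\psi\in Q(L)^G$ with $\delta\psi=c$. ∎

Vanishing of all periods is preserved under uniform limits. So Lemma 4 also gives the known fact that $Q(L)^G/H^1(L)^G$ is a Banach space under $D$, for every normal subgroup $L$.

### 3.2 Extending coboundaries

The following lemma is essentially known; compare [Sp, §7] and [GB, §7]. We include a proof.

**Lemma 5.** *Let $M$ be a normal subgroup of $H$ such that $H/M$ is locally virtually solvable. Then $D(\phi)=D(\phi|_M)$ for every homogeneous quasimorphism $\phi$ on $H$.*

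*Proof.* The defect is tested on pairs of elements, so we may assume that $H/M$ is virtually solvable. By induction along a normal series, we may assume that it is abelian or finite. Put $D_0=D(\phi|_M)$. By (F2) it suffices to show that $|\phi([a,b])|\le D_0$ for all $a,b\in H$.

Suppose that $H/M$ is abelian. Then $[a^m,b]$ is a product of $m$ conjugates of $[a,b]$, all of which lie in $M$. Thus $m|\phi([a,b])|\le D(\phi)+(m-1)D_0$. Let $m\to\infty$.

Suppose that $H/M$ is finite. Map the fundamental group of a one-holed torus to $H$ by sending its generators to $a$ and $b$. The preimage of $M$ defines a cover of finite degree $m$, with genus $g$ and $t$ boundary components. We have $2g-2+t=m$ and $t\le m$, so $g\ge1$.

The boundary loops give elements $y_1,\dots,y_t\in M$ whose product is a product of $g$ commutators in $M$. They are conjugate in $H$ to positive powers of $[a,b]$, with exponents summing to $m$. Hence
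$$m|\phi([a,b])|=\Big|\sum_i\phi(y_i)\Big|\le(t-1)D_0+(2g-1)D_0=mD_0.\qquad∎$$

From now on assume $(*)$. Then $L/N$ is locally virtually solvable, and hence amenable.

**Lemma 6.** *For $\nu\in Q(N)^G$ there is a unique homogeneous bounded cocycle $c_\nu$ on $L$ extending $\delta\nu$. It is $G$-invariant, it depends linearly on $\nu$, and $\|c_\nu\|_\infty=D(\nu)$.*

*Proof.* By (F4), the bounded class of $\delta\nu$ extends uniquely to $L$. Let $c_\nu$ be the homogeneous representative of the extension. By the uniqueness in (F3), it restricts to $\delta\nu$, and it is the only homogeneous bounded cocycle that does so. Uniqueness gives invariance and linearity. For the norm, apply Lemma 5 to $\tau$ on $\hat L$, with $M$ the preimage of $N$. ∎

Each relation $\rho$ now defines a linear functional on $Q(N)^G$:
$$\lambda_\rho(\nu)=\phi_{c_\nu}(\rho).$$
By homogeneity, $\lambda_{\rho^m}=m\lambda_\rho$.

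By Lemma 4, all the $\lambda_\rho$ vanish at $\nu$ if and only if $c_\nu=\delta\psi$ for some $\psi\in Q(L)^G$. By Lemma 6, this equation is equivalent to $\nu-\psi|_N\in H^1(N)^G$. Therefore
$$\text{the functionals }\lambda_\rho\text{ descend to }\mathrm W(G,L,N)\text{ and separate its points.}\tag{6}$$

### 3.3 Realizing periods

Fix a free model and put $\tilde N=\tilde L\cap\pi^{-1}(N)$. The group $\tilde L/\tilde N$ embeds in the intersection of $L/N$ with the finitely generated group $\pi(F)N/N$. By $(*)$ it is virtually solvable. So Theorem B applies to $(F,\tilde L,\tilde N)$. Let $C$ be the resulting constant.

**Lemma 7.** *For every relation $\rho$ of this model there is $x_\rho\in[G,N]$ such that*
$$\mathrm{scl}_{G,L}(x_\rho)\le C/2,\qquad|\nu(x_\rho)-\lambda_\rho(\nu)|\le(C+1)D(\nu)\quad\text{for all }\nu\in Q(N)^G.$$

*Proof.* By Theorem B, $\rho=wy$ with $y\in[F,\tilde N]$ and $\mathrm{scl}_{F,\tilde L}(w)\le C/2$. Put $x_\rho=\pi(y)$. Since $x_\rho=\pi(w)^{-1}$, the first inequality holds.

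Let $\phi=\phi_{c_\nu}$. By Lemma 6, $D(\phi)\le D(\nu)$. On $\tilde N$, the function $\phi-\nu\circ\pi$ is $F$-invariant and has zero coboundary. So it vanishes on $[F,\tilde N]$, and $\nu(x_\rho)=\phi(y)$. By (F1),
$$|\phi(y)-\phi(\rho)|\le|\phi(w)|+D(\phi)\le(C+1)D(\nu).\qquad∎$$

The constant depends only on the model. In particular, it is the same for all powers of $\rho$.

## 4. Proof of Theorem A

**Assertion 1.** By Theorem B, every element of $[G,L]$ is within $d_{G,L}$-distance $C/2$ of $[G,N]$.

**Assertion 2.** We assume only $(*)$. Let $q$ be an integer with $0\le q\le n$. By (6) there are relations $\rho_1,\dots,\rho_q$, possibly of different models, such that the functionals $\lambda_i=\lambda_{\rho_i}$ are linearly independent. Define
$$j\colon\mathbb Z^q\to[G,N],\qquad j(m)=x_{\rho_1^{m_1}}\cdots x_{\rho_q^{m_q}}.$$
By Lemma 7 there is a constant $C_1$ such that, for all $m$ and $\nu$,
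$$\mathrm{scl}_{G,L}(j(m))\le C_1,\qquad\Big|\nu(j(m))-\sum_im_i\lambda_i(\nu)\Big|\le C_1D(\nu).\tag{7}$$

By Lemma 7 and (F1), each $|\lambda_i(\nu)|$ is at most a constant times $D(\nu)$. So
$$\|t\|_*=\sup_\nu\frac{|\sum_it_i\lambda_i(\nu)|}{2D(\nu)}$$
is a norm on $\mathbb R^q$. From (7) and (F1) we get, uniformly in $m$ and $m'$,
$$d_{G,N}(j(m),j(m'))=\|m-m'\|_*+O(1),\qquad d_{G,N}\big(j(m+m'),\,j(m)j(m')\big)=O(1).$$
Thus $j$ is a coarse homomorphism and a quasi-isometric embedding.

By (7), any coarse kernel contains $j(\mathbb Z^q)$ in a bounded neighbourhood. So it has asymptotic dimension at least $q$. This proves the "only if" part.

Now suppose $n<\infty$ and take $q=n$. Choose $\mu_1,\dots,\mu_n\in Q(N)^G$ representing the basis of $\mathrm W(G,L,N)$ dual to the $\lambda_i$. Put $\mu=(\mu_1,\dots,\mu_n)$, and let $r\colon[G,N]\to\mathbb Z^n$ be its coordinatewise integer part. By (F1), $r$ is a coarse homomorphism. By (7),
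$$r(j(m))=m+O(1).\tag{8}$$

The map
$$Q(L)^G/H^1(L)^G\oplus\mathbb R^n\to Q(N)^G/H^1(N)^G,\qquad(\psi,t)\mapsto\psi|_N+\sum_it_i\mu_i,$$
is a bounded surjection of Banach spaces. By the open mapping theorem there is a constant $C_2$ such that every $\nu$ has a preimage with $D(\psi)+\|t\|_1\le C_2D(\nu)$. Evaluating at $x\in[G,N]$ and applying (F1), we obtain
$$\mathrm{scl}_{G,N}(x)\le C_2\big(\mathrm{scl}_{G,L}(x)+\|\mu(x)\|_1\big).\tag{9}$$
In the other direction, (F1) and $\mathrm{scl}_{G,L}\le\mathrm{scl}_{G,N}$ give a constant $C_3$ with
$$\mathrm{scl}_{G,L}(x)+\|\mu(x)\|_1\le C_3\,\mathrm{scl}_{G,N}(x).\tag{10}$$

Let $x$ range over a subset of $[G,N]$ on which $\mathrm{scl}_{G,L}$ is bounded. By (7) and (8), both $\mathrm{scl}_{G,L}$ and $\mu$ are bounded on the elements $x^{-1}j(r(x))$. By (9), so is $\mathrm{scl}_{G,N}$. Hence $j(\mathbb Z^n)$ is a coarse kernel. It is splitting by (8).

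**Assertion 3.** We have $\mu(x^{-1}y)=r(y)-r(x)+O(1)$. So (9) and (10) show that the coarse homomorphism $(r,\iota)$ is a quasi-isometric embedding.

Given $(m,y)\in\mathbb Z^n\times[G,L]$, use assertion 1 to choose $x\in[G,N]$ with $d_{G,L}(x,y)\le C/2$. By (7) and (8), the image of $x\cdot j(m-r(x))$ lies at uniformly bounded distance from $(m,y)$. So $(r,\iota)$ is coarsely surjective. ∎

## 5. Proof of Theorem C

Here $L=G$. An equation $\prod_{i=1}^g[a_i,b_i]=1$ in $G$ defines a homomorphism from a surface group, and hence a class $\sigma\in H_2(G;\mathbb Z)$. Every class arises in this way. Let $c$ be a homogeneous bounded cocycle on $G$. With a suitable orientation convention, the standard formula for evaluating a central extension on a surface reads
$$\langle c,\sigma\rangle=\tau\Big(\prod_{i=1}^g[\hat a_i,\hat b_i]\Big),\tag{11}$$
where $\hat a_i,\hat b_i\in\hat G$ are arbitrary lifts. Thus the functionals $\lambda_\rho$ are exactly the functionals $\nu\mapsto\langle c_\nu,\sigma\rangle$ with $\sigma\in H_2(G;\mathbb Z)$.

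**Construction of $\kappa$.** Given $\sigma$, choose an equation representing it. Take a free model with $Y=\emptyset$, in which $Z$ has letters for the $a_i$, for the $b_i$, and for lifts of finitely many generators of $\Gamma$. Then $\tilde L=F$ and $F/\tilde N\cong\Gamma$. So Lemma 7 holds with $C=C(\Gamma)$, independently of $\sigma$.

Let $\rho$ be the relation given by the equation, and put $\kappa(\sigma)=x_\rho$. Then
$$\mathrm{scl}_G(\kappa(\sigma))\le C/2,\qquad|\nu(\kappa(\sigma))-\langle c_\nu,\sigma\rangle|\le(C+1)D(\nu).\tag{12}$$
By (F1), $d_{G,N}(\kappa(\sigma),\kappa(\sigma'))$ differs by at most $C+\frac32$ from $s(\sigma-\sigma')$, where
$$s(\sigma)=\sup_\nu\frac{|\langle c_\nu,\sigma\rangle|}{2D(\nu)}.$$

Suppose that $n<\infty$, and let $\sigma_i$ be a class corresponding to $\lambda_i$ in §4. By (7), (12) and (F1), $j(m)$ is uniformly close to $\kappa(\sum_im_i\sigma_i)$. Since $\mathrm{scl}_G$ is bounded on the image of $\kappa$, this image is a coarse kernel.

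It remains to prove that $s(\sigma)=\frac14|\sigma|_\Gamma$.

**Claim.** *A homogeneous bounded cocycle $c$ on $G$ equals some $c_\nu$ if and only if it vanishes on $\ker p_*$.*

By Hopf's formula, the kernel of $p_*$ on integral homology consists exactly of the classes of equations $\prod[a_i,b_i]=1$ with all $b_i\in N$. These classes span the kernel on real homology. By (11), the values of $c$ on them are the periods of $c|_N$ for the pair $(G,N)$. By Lemma 4, they all vanish if and only if $c|_N=\delta\nu$ for some $\nu\in Q(N)^G$. This proves the claim.

**Upper bound.** By (11) and (F2), $|\langle c,\sigma\rangle|\le2g(\sigma)\|c\|_\infty$. Applying this to the multiples of $\sigma$ and using (F5), we get
$$|\langle c,\sigma\rangle|\le\tfrac12\|c\|_\infty\|\sigma\|_1.$$
This extends to rational classes by scaling, and to real classes by continuity on finite-dimensional subspaces. Now $c_\nu$ vanishes on $\ker p_*$, and $\|c_\nu\|_\infty=D(\nu)$. Hence $s(\sigma)\le\frac14|\sigma|_\Gamma$.

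**Lower bound.** We may assume $|\sigma|_\Gamma>0$. By the Hahn–Banach theorem there is a linear functional on $H_2(G;\mathbb R)$ that is dominated by $|\cdot|_\Gamma$ and takes the value $|\sigma|_\Gamma$ at $\sigma$. Regard it as a functional on $2$-cycles, and extend it to all $2$-chains with norm at most $1$. The result is a bounded cocycle of norm at most $1$ that vanishes on $\ker p_*$.

By (F3) and the claim, its homogeneous representative is some $c_\nu$ with $0<D(\nu)\le2$. Since $\langle c_\nu,\sigma\rangle=|\sigma|_\Gamma$, we get $s(\sigma)\ge\frac14|\sigma|_\Gamma$. ∎

## 6. Examples

**The derived series of a surface group.** Let $G$ be the fundamental group of a closed orientable surface of genus $g\ge2$, and let $N=G^{(k)}$ with $k\ge1$. The fundamental class has Gromov norm $4g-4$. It survives in $H_2(G/G';\mathbb R)$, so $p_*$ is injective. Theorems A and C give
$$[G,G^{(k)}]\cong\mathbb Z\times[G,G],$$
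and the metric on the coarse kernel $\mathbb Z$ is $(g-1)|m-m'|+O(1)$. The quotient $G/N$ is nilpotent only for $k=1$.

**Fibred hyperbolic 3-manifolds.** Let $M$ be a closed oriented hyperbolic $3$-manifold fibring over the circle with fibre $\Sigma$. Let $G=\pi_1M$ and $N=(\pi_1\Sigma)'$. The quotient $H_1(\Sigma;\mathbb Z)\rtimes\mathbb Z$ is polycyclic. It is nilpotent only when the monodromy acts unipotently on $H_1(\Sigma;\mathbb Z)$.

By [Sp, Theorems 1.2 and 1.10], $\dim\mathrm W(G,N)=b_2(M)$ and $p_*$ is injective on real second homology. So $[G,N]\cong\mathbb Z^{b_2(M)}\times[G,G]$ for every monodromy. The Gromov norm is twice the Thurston norm [Ga]. Hence, up to an additive error, the coarse kernel is $H_2(M;\mathbb Z)$ with half the Thurston norm.

**Some non-amenable quotients.** Suppose that $L/N$ is virtually solvable and $G/L$ is hyperbolic. By Tao [Ta], every element of $Q(L)^G$ extends to $G$, and $\mathrm{scl}_{G,L}$ is bi-Lipschitz equivalent to $\mathrm{scl}_G$ on $[G,L]$. So $\mathrm W(G,L,N)=\mathrm W(G,N)$, and the maps from $[G,N]$ to $[G,L]$ and to $[G,G]$ have the same coarse kernels. Therefore assertion 2 of Theorem A holds for $[G,N]\to[G,G]$ whenever $G/N$ is (virtually solvable)-by-hyperbolic.

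I do not know whether Theorem A holds for all finitely generated amenable quotients.

## References

The papers [I], [II], [CG], [GB] and [Sp] are by M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita and M. Mimura.

- [I] *Coarse geometry of stable mixed commutator length I: duality and functional analysis on chains*, arXiv:2605.19843.
- [II] *Coarse geometry of stable mixed commutator length II: coarse kernels for nilpotent quotients*, arXiv:2611.16600.
- [CG] *Coarse group theoretic study on stable mixed commutator length*, arXiv:2306.08618.
- [GB] *Invariant quasimorphisms and generalized mixed Bavard duality*, arXiv:2406.04319.
- [Sp] *The space of non-extendable quasimorphisms*, arXiv:2107.08571.
- [BaGo] V. Bardakov, K. Gongopadhyay, *Palindromic width of finitely generated solvable groups*, arXiv:1402.6115.
- [BG] J. Barge, É. Ghys, *Surfaces et cohomologie bornée*, Invent. Math. 92 (1988).
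- [Bo] A. Bouarich, *Suites exactes en cohomologie bornée réelle des groupes discrets*, C. R. Acad. Sci. Paris 320 (1995).
- [Ca] D. Calegari, *scl*, MSJ Memoirs 20, 2009.
- [Fr] R. Frigerio, *Bounded cohomology of discrete groups*, Amer. Math. Soc., 2017.
- [Ga] D. Gabai, *Foliations and the topology of 3-manifolds*, J. Differential Geom. 18 (1983).
- [KKMM] M. Kawasaki, M. Kimura, T. Matsushita, M. Mimura, *Bavard's duality theorem for mixed commutator length*, Enseign. Math. 68 (2022).
- [KM] O. Kharlampovich, A. Myasnikov, *Implicit function theorem over free groups and genus problem*, in *Knots, braids, and mapping class groups*, Amer. Math. Soc., 2001.
- [LV] A. Leitner, F. Vigolo, *An invitation to coarse groups*, Lecture Notes in Math. 2339, Springer, 2023.
- [Mo] N. Monod, *Continuous bounded cohomology of locally compact groups*, Lecture Notes in Math. 1758, Springer, 2001.
- [Rh] A. H. Rhemtulla, *Commutators of certain finitely generated soluble groups*, Canad. J. Math. 21 (1969), 1160–1164.
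- [Ta] B. Tao, *An extension theorem for quasimorphisms*, arXiv:2511.21306.
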